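\documentclass[nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\usepackage{bm}
\allowdisplaybreaks[1]

\begin{document}

\title{Dynamics of compact binaries with mass transfer at the fourth post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the equations of motion of a nonspinning compact binary with mass transfer, in Hamiltonian form through the fourth post-Newtonian (4PN) order and as an explicit acceleration through the 3.5PN order. When both energy and angular momentum are conserved, the secular motion depends on the accretion stream through two rates only, and through the transfer rate alone if the orbit is circular. The frequency drift of a circular orbit then has a closed expression in terms of the redshifts of the two bodies, which we expand to the 4PN order. Elliptical orbits are treated at the 3PN order for any eccentricity. The previous result for circular orbits is extended by two orders. We also find that energy conservation changes its 1PN coefficient and that its 2PN coefficient has the wrong sign.
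\end{abstract}

\maketitle

\section{Introduction}

Many compact binaries in the band of space-based gravitational wave (GW) detectors undergo mass transfer (MT). The transfer changes the orbital frequency at a rate that can match the effect of radiation reaction, and so leaves a cumulative imprint on the GW phase \cite{ZhangN,Lyu}.

Most studies treat MT at the leading order \cite{ZhangN,Lyu,Matei,Sepinsky}. Relativistic work includes Roche lobes at the second post-Newtonian (2PN) order \cite{Ratkovic}, test bodies of variable mass around a black hole \cite{Dai,Hughes}, and mass changes caused by horizon absorption \cite{Isoyama}. The closest work is that of Zhang, Liu and Guo \cite{ZLG}. They inserted time-dependent masses with a fixed sum into the Fokker action, and obtained the acceleration at the 2.5PN order and the MT contribution to the frequency evolution of circular orbits at the 2PN order. Their model has since been combined with a 1PN Roche-lobe overflow prescription and 1PN waveforms \cite{RLO}. To our knowledge, no higher order has been reached for general mass ratios.

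The aim of this paper is to carry the MT dynamics to the 4PN order. We take the known constant-mass dynamics as input and fix the MT terms by conservation laws, as Iyer and Will did for radiation reaction \cite{IyerWill}. The second tool is the first law of binary mechanics \cite{LBW,LeTiec,BLT}. The main results are the equations of motion \eqref{HamEOM} and \eqref{acc}, the closed formula \eqref{master} for the frequency drift, and its 4PN expansion \eqref{main}. We also find that a fixed total mass is incompatible with energy conservation in an isolated binary. For comparison, Eq.~\eqref{K} gives the 4PN result in the fixed-mass model of Ref.~\cite{ZLG} as well.

The paper has the following structure. Section~\ref{S2} states the assumptions on the transfer. Section~\ref{S3} derives the secular evolution of the actions and masses. Section~\ref{S4} gives the equations of motion. Sections~\ref{S5} and \ref{S6} treat the frequency of circular and elliptical orbits. We set $G=c=1$. Body $A$ is the accretor, body $B$ is the donor, and
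\begin{equation}
M=m_A+m_B,\quad X=\frac{m_B}{M},\quad \eta=X(1-X),\quad \mu=M\eta,\quad \Delta=1-2X .
\end{equation}
The MT rate is $\chi=-\langle\dot m_B\rangle$, where the brackets denote an orbital average. Remainders $\mathcal O(x^k)$ may contain logarithms.

\section{Mass transfer and conserved quantities}\label{S2}

Particles with variable masses cannot be the only source in Einstein's equations. For such a source $\nabla_\nu T^{\mu\nu}=0$ implies $D(mu^\mu)/\mathrm d\tau=0$, and contraction with $u_\mu$ gives $\dot m=0$. A stream must connect the bodies. At orbital frequency $\omega$ its mass is of order $\chi/\omega$, so it exerts forces of order $\chi v$, as large as the Newtonian MT term itself. The instantaneous acceleration therefore depends on the stream. We look for the part of the dynamics that does not, under the following assumptions.

(i) The bodies are nonspinning point masses on a stable planar bound orbit. MT adds terms of order $\chi$ to their equations of motion and makes the masses evolve. These terms are smooth functions of the state of the binary and are invariant under rotations in the orbital plane. They may depend on the orbital phase and, slowly, on time.

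(ii) The transfer is conservative. With radiation reaction switched off, the total energy $H+\delta E$ and angular momentum $L+\delta J$ are constant. Here $H$ and $L$ are the two-body expressions in the center-of-mass frame, with $H$ including the rest masses. The contributions $\delta E$ and $\delta J$ of the stream are rotationally invariant functions of the state, of order $\chi$.

The small parameters are
\begin{equation}
\epsilon_{MT}=\frac{\chi}{\mu\omega},\qquad \epsilon_{GW}=\eta x^{5/2},\qquad x=(M\omega)^{2/3}.
\end{equation}
Assumptions (i) and (ii) suffice for the evolution of the orbital elements at first order in $\epsilon_{MT}$ and $\epsilon_{GW}$. To prove uniqueness of the equations of motion and to control the second order, we use one more assumption.

(iii) Time reversal is equivalent to reversing the signs of $\chi$ and of the radiation reaction. In polar coordinates, the equations are invariant when $t$, $\phi$, $p_r$, $\epsilon_{MT}$ and $\epsilon_{GW}$ all change sign.

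Physically, (iii) neglects the weight of the matter in flight. The model of Ref.~\cite{ZLG} satisfies (i) and (iii). It also satisfies the angular momentum part of (ii), because its Lagrangian is rotationally invariant. We shall see that it violates the energy part.

As usual in PN theory, $m_A$ and $m_B$ are gravitational masses and include internal energy. Conservation of baryon number does not force their sum to be constant.

\section{Hamiltonian and action variables}\label{S3}

For constant masses, the conservative motion has a Hamiltonian $H(r,p_r,L;m_A,m_B)$ that is even in $p_r$. It is local through the 3PN order. At the 4PN order we use the local form obtained by reducing the tail term as a series in the eccentricity \cite{DJS4}.

The radial action is $I_r=(2\pi)^{-1}\oint p_r\,\mathrm dr$. Varying $H=E$ at fixed $r$ gives
\[
\dot r\,\mathrm dp_r=\mathrm dE-\dot\phi\,\mathrm dL-\sum_a\frac{\partial H}{\partial m_a}\mathrm dm_a .
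\]
Integration over one radial period gives the first law \cite{LBW,LeTiec},
\begin{equation}\label{first}
\mathrm dE=\omega_r\,\mathrm dI_r+\omega\,\mathrm dL+z_A\,\mathrm dm_A+z_B\,\mathrm dm_B,\qquad z_a=\Big\langle\frac{\partial H}{\partial m_a}\Big\rangle .
\end{equation}
Here $\omega_r$ is the radial frequency, $\omega=\langle\dot\phi\rangle$, and $z_a$ is the averaged redshift of body $a$. The validity of the law in the presence of the 4PN tail was established in Ref.~\cite{BLT}.

We now switch on MT. At first order in $\chi$, the time derivatives of $\delta E$ and $\delta J$ can be evaluated on the unperturbed orbit. Both quantities are periodic there, so their derivatives average to zero. Assumption (ii) then gives $\langle\dot H\rangle=\langle\dot L\rangle=0$.

We write the remaining rate as $\langle\dot I_r\rangle=-\Gamma I_r$. Appendix~\ref{AppA} shows that $\Gamma$ is finite at $I_r=0$, so a circular orbit stays circular. Using Eq.~\eqref{first}, we obtain
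\begin{equation}\label{secular}
\langle\dot L\rangle=0,\qquad \langle\dot I_r\rangle=-\Gamma I_r,\qquad \langle\dot m_B\rangle=-\chi,\qquad z_A\langle\dot m_A\rangle=z_B\chi+\Gamma\omega_rI_r .
\end{equation}
At every PN order where Eq.~\eqref{first} holds, the stream thus enters only through $\chi$ and the circularization rate $\Gamma$. Both are functions of the orbital elements. The value of $\Gamma$ depends on where and when matter is ejected and accreted, as in Newtonian theory \cite{Sepinsky}. The case $\Gamma=0$ is the adiabatic invariance of the actions used for test bodies in Ref.~\cite{Hughes}.

For a circular orbit, the last equation becomes
\begin{equation}\label{massrule}
\dot m_A=\frac{z_B}{z_A}\,\chi .
\end{equation}
If one imposes $\dot m_A=\chi$ and $\dot L=0$ instead, Eq.~\eqref{first} gives
\[
\dot E=(z_A-z_B)\chi\simeq\frac32\Delta x\chi .
\]
For a lighter donor this is a gain of energy, so it cannot be attributed to radiation leaving the system. When the MT and GW effects on the frequency cancel, it equals $3/2$ times the GW luminosity at leading order.

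The total mass therefore varies, and the symmetric mass ratio obeys
\begin{equation}\label{etadot}
\mu\,\frac{\dot\eta}{\eta}=-\Delta\chi+(X-2\eta)\dot M .
\end{equation}

\section{Equations of motion}\label{S4}

\subsection{The 4PN equations in Hamiltonian form}

Appendix~\ref{AppA} shows that any two models obeying (i)--(iii), with the same $\chi$ and $\Gamma$, are related at first order by an $\mathcal O(\chi)$ change of variables. This is the analogue of the gauge freedom in radiation reaction \cite{IyerWill}. It is therefore enough to give one model for each $\chi$ and $\Gamma$. We take
\begin{equation}\label{HamEOM}
\begin{gathered}
\dot r=\frac{\partial H}{\partial p_r},\qquad \dot\phi=\frac{\partial H}{\partial L},\qquad \dot p_r=-\frac{\partial H}{\partial r}-\Gamma p_r,\qquad \dot L=0,\\
\dot m_B=-\chi,\qquad \dot m_A=\frac{z_B\chi+\Gamma\omega_rI_r}{z_A}.
\end{gathered}
\end{equation}
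Since $\langle p_r\dot r\rangle=\omega_rI_r$, these equations give
\[
\langle\dot H\rangle=-\Gamma\omega_rI_r+z_A\dot m_A-z_B\chi=0 .
\]
The periodic part of $H$ defines $-\delta E$, so (ii) holds, and Eq.~\eqref{first} returns $\langle\dot I_r\rangle=-\Gamma I_r$. Assumptions (i) and (iii) hold by inspection. With the Hamiltonian of Ref.~\cite{DJS4}, Eqs.~\eqref{HamEOM} are the general 4PN equations of motion with MT, up to a change of variables and before radiation reaction is added.

\subsection{The 3PN acceleration in harmonic coordinates}

To compare with Ref.~\cite{ZLG}, we construct an equivalent model in harmonic coordinates. Let $\bm x=\bm x_A-\bm x_B=r\bm n$, $\bm v=\dot{\bm x}$ and $u=M/r$. Let $\bm a_0$ be the constant-mass acceleration in Eqs.~(2.7)--(2.9) of Ref.~\cite{MoraWill}, in which the 3PN gauge logarithms have been removed. We evaluate it with the instantaneous masses and write
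\begin{equation}\label{acc}
\bm a=\bm a_0+\mathcal C\,\bm v-\kappa\,\dot r\,\bm n,\qquad \dot m_B=-\chi ,
\end{equation}
where $\kappa=\mathcal O(\chi)$ is a free function of the orbital elements.

Requiring the 3PN energy and angular momentum to be constant gives two linear equations for $\mathcal C$ and $\dot M$. They are solved in Appendix~\ref{AppB}, with the result
\begin{equation}\label{CM}
\mathcal C=-\mathcal C_\eta\frac{\dot\eta}{\eta}-\mathcal C_M\frac{\dot M}{M}+\mathcal C_\kappa\kappa,\qquad
\dot M=\frac{-\Delta\chi\,\mathcal H_\eta+\mu\kappa\,\mathcal H_\kappa}{1+\eta\mathcal H_M-(X-2\eta)\mathcal H_\eta}.
\end{equation}
The rate $\dot\eta$ is given by Eq.~\eqref{etadot}. The coefficients in the acceleration are
\begin{align}
\mathcal C_\eta={}&1+\Big(-1+\frac32\eta\Big)v^2+\eta u\notag\\
&+\Big(\frac98\eta-3\eta^2\Big)v^4+u\Big[(-4+3\eta^2)v^2+\eta\dot r^2\Big]+\Big(-\frac{53}4\eta+\eta^2\Big)u^2\notag\\
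&+\frac{\eta}{16}(13-94\eta+168\eta^2)v^6\notag\\
&-\eta u\Big[\Big(\frac34+\eta+12\eta^2\Big)v^4-\Big(\frac92-2\eta-\frac{15}2\eta^2\Big)v^2\dot r^2+\Big(\frac94-\frac32\eta-\frac{33}8\eta^2\Big)\dot r^4\Big]\notag\\
&+u^2\Big[\Big(-7+\frac{593}{24}\eta-\frac{155}4\eta^2+\frac92\eta^3\Big)v^2+\Big(-1+\frac{215}{24}\eta+2\eta^2-6\eta^3\Big)\dot r^2\Big]\notag\\
&+u^3\Big[\Big(\frac{4951}{280}+\frac{41}{32}\pi^2\Big)\eta+\frac{13}2\eta^2+\eta^3\Big],\label{Ceta}\\
\mathcal C_M={}&1-(1-3\eta)v^2+(3+\eta)u+\frac32\eta(1-4\eta)v^4\notag\\
&+u\Big[(-5+9\eta+6\eta^2)v^2+\Big(\eta+\frac52\eta^2\Big)\dot r^2\Big]+\Big(-2-\frac{53}2\eta+\eta^2\Big)u^2,\\
\mathcal C_\kappa={}&\dot r^2\Big\{1-3\eta-\frac32\eta(1-4\eta)v^2+(4-4\eta-11\eta^2)u-\frac38\eta(1-4\eta)(3-14\eta)v^4\notag\\
&\quad+\eta u\Big[(-2+7\eta+39\eta^2)v^2-\Big(\eta+\frac32\eta^2\Big)\dot r^2\Big]+\Big(8-\frac{293}6\eta-\frac{43}2\eta^2-31\eta^3\Big)u^2\Big\}.
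\end{align}
Those in the mass equation are
\begin{align}
\mathcal H_\eta={}&\frac12v^2+u+\frac18(1-6\eta)v^4+\frac12(3+2\eta)uv^2-\frac12u^2+\frac1{16}(1-14\eta+39\eta^2)v^6\notag\\
&+\frac u8\Big[(7-6\eta-27\eta^2)v^4+(4\eta-18\eta^2)v^2\dot r^2-(6\eta-9\eta^2)\dot r^4\Big]\notag\\
&+\frac{u^2}4\Big[(7-41\eta+6\eta^2)v^2+2(1-\eta^2)\dot r^2\Big]+\frac12(1+15\eta)u^3,\\
\mathcal H_M={}&-\frac12v^2-2u-\frac18(1-3\eta)v^4-(3+\eta)uv^2+\frac32u^2,\\
\mathcal H_\kappa={}&\dot r^2\Big\{1+\frac12(1-3\eta)v^2+(3+2\eta)u+\frac38(1-7\eta+13\eta^2)v^4\notag\\
&\quad+u\Big[\Big(\frac72+\eta-7\eta^2\Big)v^2-2\eta\dot r^2\Big]+\frac12(9+7\eta+8\eta^2)u^2\Big\}.\label{Hk}
\end{align}
Each power of $v^2$, $\dot r^2$ or $u$ counts as one PN order. Because $\dot M$ starts at the 1PN order, $\mathcal C_M$ and $\mathcal H_M$ are needed only through 2PN.

This model obeys (i)--(iii) with $\delta E=\delta J=0$. It remains to show that it covers every $\Gamma$. On a Newtonian orbit with semimajor axis $a$,
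\[
\langle\mathcal H_\eta\rangle=\frac{3M}{2a},\qquad z_A-z_B=\frac{3\Delta M}{2a},\qquad \mu\langle\dot r^2\rangle=\omega_rI_r .
\]
Equations~\eqref{secular} and \eqref{CM} then give $\Gamma=\kappa$ at leading order. The full relation between $\Gamma$ and $\kappa$ is affine, and can therefore be inverted order by order.

\subsection{GW back reaction}

At first order, radiation reaction and MT add. The 3.5PN equations of motion are thus Eq.~\eqref{acc}, with the 2.5PN and 3.5PN terms of $\bm a_0$ retained.

There can also be mixed terms of order $\epsilon_{MT}\epsilon_{GW}$, such as the $\chi/c^5$ terms of Ref.~\cite{ZLG}. Our conservation argument does not fix their instantaneous form, but their form is not needed for the secular evolution. Appendix~\ref{AppA} shows that under (iii) the secular rates of the actions and masses are odd in $(\epsilon_{MT},\epsilon_{GW})$. These rates contain no terms of order $\epsilon_{MT}\epsilon_{GW}$ or $\epsilon_{MT}^2$. The first omitted term linear in $\chi$ is of order $\epsilon_{MT}\epsilon_{GW}^2$, which is 5PN relative to the leading MT effect.

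If (iii) fails, a stream-dependent term of order $\epsilon_{MT}\epsilon_{GW}$ can remain in the rates. Over a time $T$ it changes the phase by about $(\epsilon_{MT}\omega T)(\epsilon_{GW}\omega T)$. For $T$ up to the radiation-reaction time, this is at most of order $\chi T/\mu$ radians, the fraction of the reduced mass that has been transferred.

\section{Evolution of the frequency in circular orbits}\label{S5}

For circular orbits $I_r=0$, and $\Gamma$ drops out. We regard $E$, $L$ and $z_a$ as functions of $(\omega,m_A,m_B)$. By Eq.~\eqref{first}, the function $F=E-\omega L$ obeys
\begin{equation}\label{dF}
\mathrm dF=-L\,\mathrm d\omega+z_A\,\mathrm dm_A+z_B\,\mathrm dm_B ,
\end{equation}
so that $\partial L/\partial m_a=-\partial_\omega z_a$. The condition $\dot L=0$ becomes
\[
\dot\omega\,\partial_\omega L=\dot m_A\,\partial_\omega z_A+\dot m_B\,\partial_\omega z_B .
\]
Inserting Eq.~\eqref{massrule} and adding radiation reaction, we find
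\begin{equation}\label{master}
\dot\omega=\dot\omega_{GW}-\chi\,\frac{z_A}{\partial_\omega L}\,\frac{\partial}{\partial\omega}\Big(\frac{z_B}{z_A}\Big).
\end{equation}
No PN expansion has been made in this formula. Its first term is the known constant-mass chirp, evaluated with the instantaneous masses,\footnote{Our $\omega$ is the orbital frequency. It differs from half the GW frequency by a tail term of relative 4PN order \cite{Flux,Schott}, which must be included when constructing a waveform.}
\begin{equation}
\frac{\dot\omega_{GW}}{\omega^2}=\frac{96}5\eta x^{5/2}\Big[1-\Big(\frac{743}{336}+\frac{11}4\eta\Big)x+4\pi x^{3/2}+\dots\Big].
\end{equation}

To expand the MT term, we write $L=M^2\eta\,x^{-1/2}j(x,\eta)$. Logarithmic differentiation, with $\dot x/x=\frac23(\dot M/M+\dot\omega/\omega)$, gives
\begin{equation}\label{general}
\frac{\dot\omega}{\omega}=3K\frac{\dot\eta}{\eta}+(6Q-1)\frac{\dot M}{M}-3Q\frac{\dot L}{L},\qquad
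K=\frac{\partial_\eta(\eta j)}{j-2x\partial_xj},\qquad Q=\frac{j}{j-2x\partial_xj}.
\end{equation}
With the 4PN angular momentum listed in Appendix~\ref{AppC}, we obtain
\begin{align}
K={}&1+\Big(3+\frac\eta2\Big)x+\Big(18-\frac{85}8\eta+\frac{\eta^2}3\Big)x^2+\Big[108+\Big(-\frac{52435}{144}+\frac{287}{24}\pi^2\Big)\eta+\frac{47}8\eta^2+\frac{\eta^3}6\Big]x^3\notag\\
&+\Big[648+\Big(-\frac{863181}{640}+\frac{2939}{512}\pi^2-192\Lambda\Big)\eta+\Big(\frac{276313}{288}-\frac{3157}{96}\pi^2\Big)\eta^2-\frac{115}{216}\eta^3+\frac5{81}\eta^4\Big]x^4+\mathcal O(x^5),\label{K}\\
Q={}&1+\Big(3+\frac\eta3\Big)x+\Big(18-\frac{17}2\eta+\frac29\eta^2\Big)x^2+\Big[108+\Big(-\frac{7555}{24}+\frac{41}4\pi^2\Big)\eta+\frac{14}3\eta^2+\frac{\eta^3}9\Big]x^3\notag\\
&+\Big[648+\Big(-\frac{919721}{720}+\frac{1417}{192}\pi^2-\frac{512}3\Lambda\Big)\eta+\Big(\frac{169213}{216}-\frac{1927}{72}\pi^2\Big)\eta^2-\frac{25}{54}\eta^3+\frac{10}{243}\eta^4\Big]x^4+\mathcal O(x^5).\label{Q}
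\end{align}
Here $\Lambda=2\gamma_E+\ln(16x)$ comes from the GW tail, and $\gamma_E$ is Euler's constant.

Equation~\eqref{massrule} gives $\dot M=-\Delta\chi\rho$, where $\rho=(z_A-z_B)/(\Delta\, z_A)$ has the expansion
\begin{align}\label{rho}
\rho={}&\frac32x+\Big(\frac98-\frac\eta2+\frac94X\Big)x^2+\Big[\frac{27}{16}-\frac{23}4\eta+\Big(\frac{27}4-\frac32\eta\Big)X\Big]x^3\notag\\
&+\Big[\frac{405}{128}+\Big(-\frac{4457}{96}+\frac{41}{32}\pi^2\Big)\eta+\frac{59}8\eta^2+\frac{\eta^3}{54}+\Big(\frac{1215}{64}-\frac{267}{16}\eta+\frac{\eta^2}4\Big)X\Big]x^4+\mathcal O(x^5).
\end{align}
Combining Eqs.~\eqref{etadot} and \eqref{general}--\eqref{rho}, we arrive at the 4PN frequency evolution,
\begin{equation}\label{main}
\frac{\dot\omega}{\omega}=\frac{\dot\omega_{GW}}{\omega}-\frac{3\Delta\chi}{M\eta}\,S,\qquad S=1+S_1x+S_2x^2+S_3x^3+S_4x^4+\mathcal O(x^5),
\end{equation}
where
\begin{align}
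S_1={}&3+\frac32X,\label{S1}\\
S_2={}&18-\frac{53}4\eta+\Big(\frac{63}8-\frac\eta2\Big)X,\\
S_3={}&108+\Big(-\frac{13615}{36}+\frac{287}{24}\pi^2\Big)\eta+\frac{85}6\eta^2+\Big(\frac{729}{16}-\frac{101}4\eta\Big)X,\\
S_4={}&648+\Big(-\frac{457443}{320}+\frac{2939}{512}\pi^2-192\Lambda\Big)\eta+\Big(\frac{56105}{48}-\frac{615}{16}\pi^2\Big)\eta^2-\frac{791}{108}\eta^3\notag\\
&+\Big[\frac{34587}{128}+\Big(-\frac{21697}{32}+\frac{615}{32}\pi^2\Big)\eta+\frac{257}8\eta^2+\frac{\eta^3}{54}\Big]X.\label{S4c}
\end{align}

Two exact limits check these coefficients. A test body on a circular Schwarzschild geodesic has redshift $\sqrt{1-3x}$ and $j=(1-3x)^{-1/2}$. Equation~\eqref{master} then gives
\begin{align}
S\big|_{X\to0}&=\frac{1-3x}{1-6x}=1+3x+18x^2+108x^3+648x^4+\dots,\label{test}\\
S\big|_{X\to1}&=\frac{\sqrt{1-3x}}{1-6x}=1+\frac92x+\frac{207}8x^2+\frac{2457}{16}x^3+\frac{117531}{128}x^4+\dots
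\end{align}
Both agree with Eqs.~\eqref{S1}--\eqref{S4c}. The pole at $x=1/6$ marks the last stable orbit, where the adiabatic approximation fails.

We can now compare with Ref.~\cite{ZLG}. In that model MT leaves $M$ and $L$ unchanged, so Eq.~\eqref{general} gives Eq.~\eqref{main} with $S$ replaced by $K$. The 1PN term of $K$ agrees with their result. Their 2PN term, $-18+\frac{85}8\eta-\frac13\eta^2$, has the opposite sign to ours. The geodesic limit settles the sign, since $K$ also reduces to Eq.~\eqref{test} at $\eta=0$.

The difference between $S$ and $K$ is the effect of energy conservation. It changes the 1PN coefficient from $3+\eta/2$ to $3+3X/2$. Defining the rate by $\dot m_A$ does not remove the difference, since the coefficient would then be $3+3(1-X)/2$.

Equation~\eqref{general} also covers non-conservative transfer. If an outflow removes energy at the rate $\mathcal P$ and angular momentum at the rate $\mathcal T$, Eq.~\eqref{first} gives
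\begin{equation}\label{outflow}
\dot L=-\mathcal T,\qquad \dot M=-\Delta\chi\rho-\frac{\mathcal P-\omega\mathcal T}{z_A}.
\end{equation}
Accretion luminosity enters through $\mathcal P$. It can be as large as the 1PN term of $\rho$ or larger, and must be kept for an accretor that radiates efficiently.

To indicate the size of each term, we hold the GW frequency $f_0=\omega/\pi$ and the masses fixed on the right-hand side of Eq.~\eqref{main}. Over a time $T$, the $k$PN term then contributes
\begin{equation}\label{cycles}
\mathcal N_k=-\frac{3\Delta\chi}{2M\eta}\,f_0T^2S_kx^k
\end{equation}
GW cycles, where $S_0=1$. Table~\ref{Table} lists some values. They omit the coupling to the GW chirp and are not total dephasings.

\begin{table}[htbp]
\caption{Values of Eq.~\eqref{cycles} for conservative transfer with $m_B=0.2M_\odot$, $\chi=10^{-5}M_\odot/\mathrm{yr}$, $f_0=10$ mHz and $T=5$ yr.}
\label{Table}
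\renewcommand\arraystretch{1.3}
\setlength{\tabcolsep}{12pt}
\begin{tabular}{c|c|c|c}
\hline\hline
$m_A/M_\odot$ & $1$ & $10^4$ & $10^5$\\
$x$ & $3.3\times10^{-5}$ & $1.3\times10^{-2}$ & $6.2\times10^{-2}$\\
\hline
Newtonian MT & $-4.7\times10^{2}$ & $-5.9\times10^2$ & $-5.9\times10^2$\\
1PN MT & $-5.0\times10^{-2}$ & $-24$ & $-1.1\times10^2$\\
2PN MT & $-8.8\times10^{-6}$ & $-1.9$ & $-41$\\
3PN MT & $-1.3\times10^{-9}$ & $-0.15$ & $-15$\\
4PN MT & $-3.6\times10^{-13}$ & $-0.012$ & $-5.7$\\
\hline\hline
\end{tabular}
\end{table}

For a stellar-mass accretor the 3PN and 4PN terms are negligible, and the change at 1PN is the relevant one. In the 100 mHz example of Ref.~\cite{ZLG}, where $X=1/6$, rescaling by the ratio of the coefficients turns their $-2.68$ cycles into $-2.84$. For an intermediate-mass black hole the 3PN and 4PN terms can amount to several cycles. They are then dominated by the test-mass limit, and any angular momentum retained by the hole must be subtracted from $L$.

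\section{Evolution of the frequency in elliptical orbits}\label{S6}

For elliptical orbits we use the gauge-invariant variables
\begin{equation}
y=\Big(\frac{m_Am_B}{I_r+L}\Big)^2,\qquad w=\frac{I_r+L}{L}\equiv\frac1{\sqrt{1-e^2}} .
\end{equation}
In the Newtonian limit $y=M/a$, and $e$ is the usual eccentricity. The 3PN energy is \cite{DJS3}
\[
E=M-\frac\mu2\sum_{k=0}^3h_k\,y^{k+1},
\]
with $h_0=1$ and
\begin{align}
h_1={}&6w-\frac{15-\eta}4,\qquad h_2=\frac52(7-2\eta)w^3+27w^2-\frac32(35-4\eta)w+\frac{145-15\eta+\eta^2}8,\notag\\
h_3={}&\Big[\frac{231}2+\Big(\frac{123}{64}\pi^2-125\Big)\eta+\frac{21}4\eta^2\Big]w^5+\frac{45}2(7-2\eta)w^4+\Big[-\frac{303}4+\Big(\frac{1427}{12}-\frac{41}{64}\pi^2\Big)\eta-10\eta^2\Big]w^3\notag\\
&-\frac{45}2(20-3\eta)w^2+\frac32(275-50\eta+4\eta^2)w+\frac{-6363+805\eta-90\eta^2+5\eta^3}{64}.
\end{align}
By Eq.~\eqref{first}, the frequencies and redshifts are its partial derivatives:
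\begin{align}
M\omega&=y^{3/2}W,\qquad W=\sum_k\Big[(k+1)h_k+\frac{w(w-1)}2\partial_wh_k\Big]y^k,\notag\\
M\omega_r&=y^{3/2}\sum_k\Big[(k+1)h_k-\frac w2\partial_wh_k\Big]y^k,\\
z_A&=1-\frac12\sum_k\Big\{\big[(2k+3)X-\eta\big]h_k+\eta(X-2\eta)\partial_\eta h_k\Big\}y^{k+1}.\notag
\end{align}
The redshift $z_B$ follows from $X\to1-X$.

Equation~\eqref{secular} now gives the averaged MT rates for any eccentricity,
\begin{gather}
\dot M=\frac{(z_B-z_A)\chi+\Gamma\omega_rI_r}{z_A},\qquad \dot w=-\Gamma(w-1),\qquad \frac{\dot y}{y}=2\frac{\dot\eta}\eta+4\frac{\dot M}M+2\Gamma\Big(1-\frac1w\Big),\notag\\
\frac{\dot\omega_{MT}}{\omega}=-\frac{\dot M}M+\frac32\frac{\dot y}y+\frac{\dot y\,\partial_yW+\dot w\,\partial_wW+\dot\eta\,\partial_\eta W}{W}.\label{ecc}
\end{gather}
Together with Eq.~\eqref{etadot}, these form a closed 3PN system once $\chi$ and $\Gamma$ are specified. The constant-mass radiation-reaction rates are added to them.

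If $\Gamma=0$, MT leaves $e$ unchanged at every PN order. The first two orders of Eq.~\eqref{ecc} are then
\begin{equation}
\frac{\dot\omega_{MT}}{\omega}=-\frac{3\Delta\chi}{M\eta}\Big[1+\Big(\frac2{1-e^2}+\frac6{\sqrt{1-e^2}}-5+\frac32X\Big)x+\mathcal O(x^2)\Big].
\end{equation}
This reproduces $S_1$ at $e=0$ and shows that eccentricity enhances the relativistic correction.

\section{Conclusion}

We have obtained the equations of motion of a binary with MT through the 4PN order in Hamiltonian form, and through the 3.5PN order as an explicit acceleration. They are determined up to a change of variables and up to mixed terms that cause no secular drift of the orbital elements. For circular orbits the MT contribution to the frequency evolution is independent of the stream, and is given by Eqs.~\eqref{master} and \eqref{main}. It extends the result of Ref.~\cite{ZLG} by two orders and modifies both of its relativistic coefficients.

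The rates $\chi$ and $\Gamma$ are not predicted here. They must come from a model of the flow, such as the overflow prescription for $\chi$ in Ref.~\cite{RLO}. We have also neglected spins, tides and accretion disks. For white dwarfs these effects can exceed the PN corrections, and a realistic template needs them as well.

The derivation requires only the energy as a function of the actions and masses. The 4PN action-angle Hamiltonian of Ref.~\cite{Trestini} can therefore be used to take Section~\ref{S6} one order further.

\appendix

\section{Averaging and time reversal}\label{AppA}

We use single-frequency averaging \cite{SVM}. Let $P=(I_r,L,m_A,m_B)$, to which a slow time may be added. Let $\vartheta=(\ell,\lambda)$ be the angles conjugate to $(I_r,L)$, with $\ell=0$ and $\lambda=\phi$ at periastron, and let $\Omega=(\omega_r,\omega)$. A single parameter $\epsilon$ counts both perturbations. By (i),
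\begin{equation}
\dot P=\epsilon\,g(P,\ell)+\mathcal O(\epsilon^2),\qquad \dot\vartheta=\Omega(P)+\epsilon f(P,\ell)+\mathcal O(\epsilon^2).
\end{equation}
Rotational invariance removes $\lambda$ from the right-hand sides, so there are no resonances.

For a periodic function $g$, let $\{g\}$ denote the primitive in $\ell$ of $g-\langle g\rangle$ that has zero mean. Define
\begin{equation}\label{NIT}
\bar P=P-\frac\epsilon{\omega_r}\{g\},\qquad \bar\vartheta=\vartheta-\frac\epsilon{\omega_r}\Big\{f+\frac{\{g^i\}}{\omega_r}\frac{\partial\Omega}{\partial P^i}\Big\}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{avg}
\dot{\bar P}=\epsilon\langle g\rangle+\mathcal O(\epsilon^2),\qquad \dot{\bar\vartheta}=\Omega(\bar P)+\epsilon\langle f\rangle+\mathcal O(\epsilon^2).
\end{equation}
The MT part of $\langle g\rangle$ is Eq.~\eqref{secular}.

The symmetry (iii) sends $(t,\vartheta,\epsilon)$ to $(-t,-\vartheta,-\epsilon)$ and fixes $P$. Hence $f$ is odd in $\ell$, and $\langle f\rangle=0$. At first order, Eq.~\eqref{avg} then depends on the MT model only through $\chi$ and $\Gamma$. Composing the transformation \eqref{NIT} of one model with the inverse transformation of another proves the equivalence used in Section~\ref{S4}.

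At each higher order, the transformation solves an equation of the form $\omega_r\partial_\ell Y=Z-\langle Z\rangle$, with $Z$ already known. The condition $\langle Y\rangle=0$ makes the solution unique and is preserved by the symmetry. The averaged equations therefore inherit the symmetry at every order. Since they contain no angles, $\dot{\bar P}$ is odd in $\epsilon$ and $\dot{\bar\vartheta}$ is even.

Near a stable circular orbit, $\zeta=\sqrt{I_r}\,e^{i\ell}$ is a smooth coordinate. The rate $\dot I_r=2\,\mathrm{Re}(\zeta^*\dot\zeta)$ is smooth and vanishes at $\zeta=0$. Its linear terms average to zero, so $\langle\dot I_r\rangle=\mathcal O(I_r)$ and $\Gamma$ is finite.

The transformation is also regular at $\zeta=0$. It divides each non-secular monomial $\zeta^p\zeta^{*q}$ by $i\omega_r(p-q)$, or by $i\omega_r(p-q-1)$ in the equation for $\zeta$. The terms left in that equation have $p=q+1$, so $\bar\zeta=0$ is a solution at every order. This solution is the quasi-circular orbit.

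On this orbit $\phi-\bar\lambda$ and $m_a-\bar m_a$ depend only on the slow variables. Under (iii) the former is odd in $\epsilon$ and the latter is even. Thus $\dot\phi$ and $m_a$ are even in $\epsilon$, and their rates of change are odd. It follows that Eq.~\eqref{master} has no correction of second order in $\epsilon$.

\section{Calculation of the 3PN acceleration}\label{AppB}

Write $E=M+\mu\mathcal E$ and $\bm L=\mu\mathcal J\,\bm x\times\bm v$. Equations~(2.11) and (2.12) of Ref.~\cite{MoraWill} give
\begin{align}
\mathcal E={}&\frac12v^2-u+\frac38(1-3\eta)v^4+\frac u2\big[(3+\eta)v^2+\eta\dot r^2\big]+\frac12u^2+\frac5{16}(1-7\eta+13\eta^2)v^6\notag\\
&+\frac u8\big[(21-23\eta-27\eta^2)v^4+2\eta(1-15\eta)v^2\dot r^2-3\eta(1-3\eta)\dot r^4\big]\notag\\
&+\frac{u^2}8\big[(14-55\eta+4\eta^2)v^2+(4+69\eta+12\eta^2)\dot r^2\big]-\frac14(2+15\eta)u^3+\dots,\\
\mathcal J={}&1+\frac12(1-3\eta)v^2+(3+\eta)u+\frac38(1-7\eta+13\eta^2)v^4+\frac u2\big[(7-10\eta-9\eta^2)v^2-\eta(2+5\eta)\dot r^2\big]\notag\\
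&+\frac14(14-41\eta+4\eta^2)u^2+\frac1{16}(5-59\eta+238\eta^2-323\eta^3)v^6\notag\\
&+\frac u8\big[(33-142\eta+106\eta^2+195\eta^3)v^4-2\eta(12-7\eta-75\eta^2)v^2\dot r^2+3\eta(2-2\eta-11\eta^2)\dot r^4\big]\notag\\
&+\frac{u^2}{24}\big[2(135-322\eta+315\eta^2-108\eta^3)v^2+(12-287\eta-951\eta^2-324\eta^3)\dot r^2\big]\notag\\
&+\Big[\frac52-\Big(\frac{5199}{280}-\frac{41}{32}\pi^2\Big)\eta-7\eta^2+\eta^3\Big]u^3+\dots
\end{align}
The next term of $\mathcal E$ affects $\dot M/\chi$ only at the 4PN order.

The conservative part of $\bm a_0$ preserves $E$ and $\bm L$ at fixed masses, so only the MT terms need to be followed. They change $\ln|\bm x\times\bm v|$ at the rate $\mathcal C$ and $\ln u$ at the rate $\dot M/M$. On functions of $v^2$ and $\dot r^2$ they act as $\mathcal C\hat D-\kappa\hat R$, where
\begin{equation}
\hat D=2v^2\frac\partial{\partial v^2}+2\dot r^2\frac\partial{\partial\dot r^2},\qquad \hat R=2\dot r^2\Big(\frac\partial{\partial v^2}+\frac\partial{\partial\dot r^2}\Big).
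\end{equation}
The two conservation laws read
\begin{align}
\mathcal C(1+\hat D)\mathcal J+\frac{\dot\eta}\eta\,\partial_\eta(\eta\mathcal J)+\frac{\dot M}M\,\partial_u(u\mathcal J)-\kappa\hat R\mathcal J&=0,\\
\frac{\dot M}\mu+\mathcal C\hat D\mathcal E+\frac{\dot\eta}\eta\,\partial_\eta(\eta\mathcal E)+\frac{\dot M}M\,\partial_u(u\mathcal E)-\kappa\hat R\mathcal E&=0.
\end{align}
We solve the first for $\mathcal C$, insert the result in the second, and use Eq.~\eqref{etadot}. This gives Eq.~\eqref{CM}, with
\begin{gather}
\mathcal C_\eta=\frac{\partial_\eta(\eta\mathcal J)}{(1+\hat D)\mathcal J},\qquad \mathcal C_M=\frac{\partial_u(u\mathcal J)}{(1+\hat D)\mathcal J},\qquad \mathcal C_\kappa=\frac{\hat R\mathcal J}{(1+\hat D)\mathcal J},\\
\mathcal H_\eta=\mathcal C_\eta\hat D\mathcal E-\partial_\eta(\eta\mathcal E),\qquad \mathcal H_M=\partial_u(u\mathcal E)-\mathcal C_M\hat D\mathcal E,\qquad \mathcal H_\kappa=\hat R\mathcal E-\mathcal C_\kappa\hat D\mathcal E .
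\end{gather}
Their Taylor expansions are Eqs.~\eqref{Ceta}--\eqref{Hk}.

\section{Calculation of the 4PN frequency evolution}\label{AppC}

The conservative angular momentum of a circular orbit has $j=\sum_kj_kx^k$, with \cite{DJS4,BBFM}
\begin{align}
j_0&=1,\qquad j_1=\frac32+\frac\eta6,\qquad j_2=\frac{27}8-\frac{19}8\eta+\frac{\eta^2}{24},\notag\\
j_3&=\frac{135}{16}+\alpha\eta+\frac{31}{24}\eta^2+\frac7{1296}\eta^3,\qquad \alpha=-\frac{6889}{144}+\frac{41}{24}\pi^2,\\
j_4&=\frac{2835}{128}+\Big(\frac{98869}{5760}-\frac{6455}{1536}\pi^2-\frac{64}3\Lambda\Big)\eta+\Big(\frac{356035}{3456}-\frac{2255}{576}\pi^2\Big)\eta^2-\frac{215}{1728}\eta^3-\frac{55}{31104}\eta^4.\notag
\end{align}
The denominator in Eq.~\eqref{general} is $1-\sum_{k\ge1}d_kx^k$, where
\[
d_1=j_1,\qquad d_2=3j_2,\qquad d_3=5j_3,\qquad d_4=7j_4-\frac{128}3\eta .
\]
The last term comes from differentiating $\Lambda$. With a subscript $k$ denoting the coefficient of $x^k$, series division gives
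\begin{equation}
K_k=\partial_\eta(\eta j_k)+\sum_{i=1}^kd_iK_{k-i},\qquad Q_k=j_k+\sum_{i=1}^kd_iQ_{k-i}.
\end{equation}
These recursions produce Eqs.~\eqref{K} and \eqref{Q}.

For the redshifts we integrate $\partial_\omega F=-L$, with $F\to M$ as $\omega\to0$:
\begin{equation}
F=M-\mu\sum_{k=0}^3F_kx^{k+1}+\mathcal O(x^5),\qquad F_k=\frac{3j_k}{2(k+1)} .
\end{equation}
At fixed $\omega$ we have $\partial\eta/\partial m_A=(X-2\eta)/M$ and $\partial x/\partial m_A=2x/(3M)$. Writing $p_k=\partial_\eta(\eta F_k)$, Eq.~\eqref{dF} gives
\begin{equation}
z_A=1-\sum_{k\ge1}q_kx^k,\qquad q_{k+1}=\frac{2k+5}3\eta F_k+(X-2\eta)p_k,\qquad z_A-z_B=\Delta\sum_{k\ge0}p_kx^{k+1},
\end{equation}
through order $x^4$. These are the known redshifts \cite{LBW}. The coefficients needed here are
\begin{align}
q_1&=-\frac\eta2+\frac32X,\qquad q_2=\frac38\eta-\frac5{24}\eta^2+\Big(\frac98+\frac\eta4\Big)X,\notag\\
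q_3&=\frac{27}{16}\eta+\frac{19}{16}\eta^2-\frac{\eta^3}{16}+\Big(\frac{27}{16}-\frac{19}8\eta+\frac{\eta^2}{16}\Big)X.
\end{align}
The recursion $\rho_k=p_{k-1}+\sum_{i=1}^{k-1}q_i\rho_{k-i}$, reduced with $X^2=X-\eta$, gives Eq.~\eqref{rho}.

Finally, inserting Eq.~\eqref{etadot} and $\dot M=-\Delta\chi\rho$ into Eq.~\eqref{general} gives
\begin{equation}
S=K+\rho\,U,\qquad U=(X-2\eta)K+\eta\Big(2Q-\frac13\Big).
\end{equation}
The coefficients of $U$ are
\begin{align}
U_0&=X-\frac\eta3,\qquad U_1=XK_1-\frac{\eta^2}3,\qquad U_2=XK_2+\frac{17}4\eta^2-\frac29\eta^3,\notag\\
U_3&=XK_3+(3-2\alpha)\eta^2-\frac{29}{12}\eta^3-\frac{\eta^4}9.
\end{align}
The sums $S_k=K_k+\sum_{i=1}^k\rho_iU_{k-i}$, again reduced with $X^2=X-\eta$, are Eqs.~\eqref{S1}--\eqref{S4c}.

\end{document}
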